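# List Reconstruction from Insertions in Synchronization Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sala, Gabrys, Schoeny and Dolecek determined the maximum number of common supersequences of two codewords of an insertion/deletion-correcting code. We extend their theorem to $m$ codewords, which gives the number of traces needed to narrow the transmitted codeword to a list of $m-1$. For $q$-ary codes of edit distance $2\ell$ and length $n\ge (m-1)\ell$, we give an explicit formula and codewords attaining it. The formula is the exact maximum for three codewords and every number $t$ of insertions. For larger $m$, it is exact when $t-\ell$ is at most a fraction of $(q-1)n$ that depends only on $m$ and $\ell$. Beyond that range, it is correct up to a polynomial factor when $n,t,\ell$ grow proportionally.

## I. Introduction

We study how far a collection of traces narrows down a codeword. Take a $q$-ary code of length $n$ and minimum edit distance at least $2\ell$, and let each trace be formed by $t$ insertions. How many distinct traces guarantee that fewer than $m$ codewords are consistent with all of them?

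Our main result is that the answer is one more than

$$
\mathcal N_q^{(m)}(n,t,\ell)=\sum \binom{\ell}{b_1}\cdots\binom{\ell}{b_m}\binom{m\ell+j-1}{j}\binom{n+t-m\ell-j}{i}(q-2)^j(q-1)^i. \tag{1}
$$

Here $0^0=1$, and the sum is over all $0\le b_1,\dots,b_m\le\ell$ and $i,j\ge0$ with

$$b_1+\dots+b_m-2\min_k b_k+i+j\le t-\ell .$$

Assuming $n\ge(m-1)\ell$, we prove this for every $t\ge \ell$ when $m\le3$, and for up to linearly many insertions when $m\ge4$. In the remaining range we prove that (1) is a lower bound with the correct exponential rate, but not that it is exact.

Levenshtein introduced the reconstruction problem and solved the case $m=2$, $\ell=1$ [1], [2]. Sala, Gabrys, Schoeny and Dolecek [3] solved $m=2$ for all $\ell$. Sun and Ge [4] recently refined the asymptotics for two insertion balls under constraints at a smaller radius. Abu-Sini and Yaakobi [5] studied several insertion balls around uncoded binary words, the case $q=2$, $\ell=1$. We know of no earlier formula for $m\ge3$ and $\ell\ge2$.

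More is known for substitutions. Yaakobi and Bruck [6] treated three binary Hamming balls, and Vu, Wang and Vu [7] computed the corresponding exponential rate. Junnila, Laihonen and Lehtilä [8], [9] treated any number of balls at large length, where centers with disjoint supports are extremal. For $q=2$, formula (1) coincides with their count at length $n+t$. Their argument relies on fixed coordinates, whereas under insertions the alignment of the codewords depends on the trace.

We borrow two ideas: Levenshtein's recursion on the first symbol [2], and the device of Sala et al. [3] of strengthening the induction to sequences of unequal lengths. The new difficulty is that, for three or more sequences, the recursion leaves the class of configurations described by the formula.

Section II fixes notation. Section III proves the exact result and derives list sizes. Section IV treats arbitrarily many insertions, and Section V concludes. One computation is deferred to the appendix.

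## II. Preliminaries

### A. Problem setup

Sequences are over $\{0,\dots,q-1\}$, with $q\ge2$. The edit distance $d_e(X,Y)$ is the least number of insertions and deletions that turn $X$ into $Y$. Let $I_t(X)$ be the set of supersequences of $X$ of length $|X|+t$. For every $X$ of length $n$, we have [2]

$$|I_t(X)|=I_q(n,t):=\sum_{i=0}^t\binom{n+t}{i}(q-1)^i. \tag{2}$$

Define

$$N_q^{(m)}(n,t,\ell)=\max|I_t(X_1)\cap\dots\cap I_t(X_m)|,$$

where the maximum is over sequences of length $n$ at pairwise edit distance at least $2\ell$. Then $N_q^{(m)}(n,t,\ell)+1$ is the least number of distinct traces that leaves at most $m-1$ candidates in every code of this length and distance.

### B. Notation

We write $X\sqsubseteq Y$ if $X$ is a subsequence of $Y$. The length of a shortest common supersequence of $X$ and $Y$ is $\sigma(X,Y)$. Thus $2\sigma(X,Y)=|X|+|Y|+d_e(X,Y)$, and $Y\not\sqsubseteq X$ if and only if $\sigma(X,Y)>|X|$.

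For a symbol $a$, let $X/a$ be $X$ without its first symbol if that symbol is $a$, and $X$ otherwise.

A *family* $\mathcal X$ is a nonempty finite list of sequences of any lengths. Its *size* is $\sum_{X\in\mathcal X}(|X|+1)$. We define $\mathcal X/a$ termwise, and $(\mathcal X,Y)$ is $\mathcal X$ with $Y$ added. Let $S_L(\mathcal X)$ count the common supersequences of length $L$, and put

$$P(\mathcal X)=(1-qz)\sum_{L\ge0}S_L(\mathcal X)z^L,\qquad u=\frac{z}{1-(q-1)z},$$

$$v_r=\frac{z}{1-(q-r)z}=\frac{u}{1+(r-1)u}\quad(1\le r\le q),\qquad v=v_2 .$$

We write $f\succeq g$ if $(f-g)/(1-qz)$ has nonnegative coefficients in $z$. This relation is preserved by addition and by multiplication by any $v_r$. Also $1-u\succeq0$, because $(1-u)/(1-qz)=1/(1-(q-1)z)$.

### C. Basic claims

**Claim 1.**

1. If both or neither of $X,Y$ begin with $a$, then $d_e(X/a,Y/a)=d_e(X,Y)$. Otherwise these distances differ by one.
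2. $\sigma(X/a,Y/a)\ge\sigma(X,Y)-1$.
3. If $Y\not\sqsubseteq X$, then $Y/a\not\sqsubseteq X/a$, except possibly when $Y$ begins with $a$ and $X$ does not.

*Proof.* A common first symbol can be matched in a longest common subsequence. A single deletion changes a distance by at most one and changes its parity. This gives part 1. For part 2, prepend $a$ to a common supersequence. For part 3, either $Y/a=Y$, or we may prepend $a$ to both sequences. ∎

The next claim is Levenshtein's recursion in terms of generating functions.

**Claim 2.** If the set $\Gamma$ of first symbols of $\mathcal X$ is nonempty, then

$$P(\mathcal X)=v_{|\Gamma|}\sum_{a\in\Gamma}P(\mathcal X/a).$$

Adding a common first or last symbol multiplies $P$ by $u$, and a single sequence has $P(X)=u^{|X|}$. If $\mathcal X'$ is a subfamily of $\mathcal X$, then $P(\mathcal X')\succeq P(\mathcal X)$.

*Proof.* We have $S_0(\mathcal X)=0$ and $S_L(\mathcal X)=\sum_aS_{L-1}(\mathcal X/a)$, with $\mathcal X/a=\mathcal X$ for $a\notin\Gamma$. This gives the recursion. The next two statements follow from the case $|\Gamma|=1$, reversal, and $P=1$ for the empty sequence. The last statement is an inclusion of sets. ∎

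## III. Maximum Number of Common Supersequences

**Theorem 3.** Let $q,m\ge2$, $t\ge\ell\ge1$ and $n\ge(m-1)\ell$. Then

$$N_q^{(m)}(n,t,\ell)\ge\mathcal N_q^{(m)}(n,t,\ell).$$

Equality holds if $m\le3$, or if

$$t-\ell\le\frac{(q-1)n}{20m^2\ell+3m8^\ell}. \tag{3}$$

The case $m=2$ is the equal-length theorem of [3] in a different form.

The hypothesis on $n$ is a natural one. If the $m$ codewords have a common supersequence of length $n+\ell$, each leaves $\ell$ of its positions unused. The distance condition makes these sets of positions disjoint, so $n\ge(m-1)\ell$.

For $q=2$ and $m=3$, the theorem covers every length at which three codewords exist. Indeed, two of any three binary sequences share a majority symbol, so their distance is at most $n$.

### A. Proof

We first extend (1) to unequal lengths and distances. The extension satisfies the recursion of Claim 2 exactly when the first symbols follow a regular pattern. For three sequences, we compute the loss caused by an irregular pattern. For more sequences, we discard those that cause the irregularity, and show that the resulting increase in the bound is smaller than the loss caused by one of them. We finish with a construction.

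#### Frames

A *frame* is a list $F=(h_i,p_i)_{i\in I}$ of integers, with all $p_i\ge0$ and all $h_i$ of the same parity. It is a frame *of* $\mathcal X=(X_i)_{i\in I}$ if

$$|X_i|=h_i-p_i,\qquad d_e(X_i,X_j)\ge p_i+p_j\quad(i\ne j).$$

The second condition is equivalent to $2\sigma(X_i,X_j)\ge h_i+h_j$. Put $\pi_F=\sum_i p_i$ and

$$V_F=(1+u)^{-\pi_F}\sum_{b}\prod_i\binom{p_i}{b_i}\,u^{\sum_i b_i+\max_i(h_i-2b_i)}=\mathbb E\,u^{\max_i(h_i-2B_i)}. \tag{4}$$

The expectation is shorthand for the finite sum: the $B_i$ are independent binomial variables with $p_i$ trials and success parameter $v$.

Let $e_F$ be the least exponent in (4), which is the order of $V_F$ at $u=0$. For $i\ne j$, we have $e_F\ge(h_i+h_j)/2$. Write $\Delta(F,\mathcal X)=V_F-P(\mathcal X)$.

Let $\mathbf 1$ be the all-ones vector and $\mathbf 1_j$ the $j$th unit vector. Define

$$F^*=(h-\mathbf 1,p),\qquad F_j^0=(h-\mathbf 1,p-\mathbf 1_j),\qquad F_j^1=(h-2\cdot\mathbf 1_j,p-\mathbf 1_j),$$

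where the last two require $p_j\ge1$. Call $i$ *redundant* if $h_i\le h_j-2p_j$ for some $j\ne i$.

**Lemma 4.** We have $V_F=uV_{F^*}$ and $V_F=v(V_{F_j^0}+V_{F_j^1})$. Deleting a redundant index does not change $V_F$. A frame with one index has $V_F=u^{h-p}$.

*Proof.* The first identity is immediate. For the second, condition on one trial of $B_j$ and use $(1-v)u=v$. A redundant index never affects the maximum. Finally, $(1-v)+vu^{-2}=u^{-1}$. ∎

In particular, $F^*$, $F_j^0$ and $F_j^1$ have least exponent at least $e_F-1$.

A family of nonempty sequences with frame $F$ is *regular* if one of the following holds.

- **(R1)** All sequences begin with the same symbol $a$.
- **(R2)** One sequence $X_j$ with $p_j\ge1$ begins with $a'$, and the others, of which there is at least one, begin with $a\ne a'$.

By Claim 1, in case (R1) $F^*$ is a frame of $\mathcal X/a$. In case (R2), $F_j^0$ and $F_j^1$ are frames of $\mathcal X/a$ and $\mathcal X/a'$. Claim 2 and Lemma 4 give, respectively,

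$$\Delta(F,\mathcal X)=u\,\Delta(F^*,\mathcal X/a),\qquad \Delta(F,\mathcal X)=v\big(\Delta(F_j^0,\mathcal X/a)+\Delta(F_j^1,\mathcal X/a')\big). \tag{5}$$

A frame with no redundant index is *reduced*. We number such a frame so that $h_1\ge h_2\ge\cdots$. Then $p_i\ge1$ for every index except possibly the last. Moreover, $2\sigma(X_i,X_j)\ge h_i+h_j>2|X_j|$ for $i\ne j$, so no member is a subsequence of another. If $|I|\ge2$, all members are therefore nonempty, and $(X_1,X_2)$ is regular.

#### Three sequences

**Lemma 5.** Let $F$ be a reduced frame of an irregular family $\mathcal X$ of three sequences, with set of first symbols $\Gamma$. There are frames $F_a$ of $\mathcal X/a$, each equal to some $F_j^1$ or having $p_3=0$, such that

$$V_F=v_{|\Gamma|}\left(\sum_{a\in\Gamma}V_{F_a}+\frac{(1-u)\,Q(u)}{u(1+u)^{\pi_F-1}}\right).$$

Here $Q$ is a polynomial with nonnegative integer coefficients and least exponent $e_F=(h_1+h_2)/2$.

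The proof is in the appendix.

**Lemma 6.** Let $F$ be a frame of a family $\mathcal X$ of at most three sequences. If $k\ge0$ and $k+e_F\ge\pi_F$, then $u^k\Delta(F,\mathcal X)\succeq0$. For three sequences with $p_3=0$, the hypothesis holds with $k=0$.

*Proof.* If $p_3=0$, then

$$2e_F\ge h_1+h_2=|X_1|+|X_2|+\pi_F\ge d_e(X_1,X_2)+\pi_F\ge2\pi_F.$$

For the main statement, we induct on size. By Claim 2 and Lemma 4, we may delete redundant indices. One sequence gives $\Delta=0$.

For a regular family, apply (5). In case (R1), $k$ increases by one, and in case (R2), $\pi_F$ decreases by one. So the hypothesis is preserved.

For an irregular family, apply Lemma 5 and Claim 2. The induction hypothesis covers every $F_a$, and the remaining term is

$$v_{|\Gamma|}(1-u)\,v^{\pi_F-1}u^{k-\pi_F}Q(u)\succeq0. \qquad ∎$$

#### Any number of sequences

Fix parameters satisfying (3), and put

$$\varepsilon=\frac{t-\ell}{(q-1)n},\qquad \eta=\tfrac54\,8^\ell\varepsilon,\qquad R=m(m+1)\ell .$$

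Then $m\eta\le\frac12$ and $2(R+1)\varepsilon\le\frac15$. Let $\langle f\rangle$ be the coefficient of $z^{n+t}$ in $f/(1-qz)$. By (2),

$$J(e):=\langle u^e\rangle=\sum_{i\ge e}\binom{n+t}{i}(q-1)^{n+t-i}.$$

Comparing consecutive terms gives $J(e+1)\le\varepsilon J(e)$ for $e\ge n+\ell$.

Let $g$ be a product of at most $R+1$ factors taken from $(1+u)^{-1}$, $(1+2u)^{-1}$ and $1-u$. Its constant term is $1$, and its coefficients in $u$ are bounded in absolute value by those of $(1-2u)^{-R-1}$. Since $(1-2\varepsilon)^{-R-1}\le\frac54$,

$$\tfrac34J(e)\le\langle u^eg\rangle\le\tfrac54J(e)\qquad(e\ge n+\ell). \tag{6}$$

A *weight* $w$ is a product of factors $v_r$ with $r\le\min(3,q)$. It records the recursion steps already taken. Let $|w|$ be its number of factors, and $\nu(w)$ the number with $r\ge2$. The *reserve* of a pair $(w,F)$ is

$$R-\nu(w)-\pi_F-m\ell|I|.$$

The pair is *admissible* if its reserve is nonnegative, $|I|\le m$, all $p_i\le\ell$, and $|w|+e_F\ge n+\ell$. In that case, (6) applies to each term of $wV_F$.

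A *level* is an integer $\lambda$ of the same parity as the $h_i$. Put

$$\delta_i(\lambda)=\max\{0,(h_i-\lambda)/2\},\qquad e(\lambda)=\lambda+\sum_i\delta_i(\lambda).$$

The level is *feasible* if $\lambda\le\max_ih_i$ and all $\delta_i\le p_i$. A term of (4) whose maximum is $\lambda$ has exponent at least $e(\lambda)$. If $\lambda$ is feasible, the term $b=\delta$ attains this, so $e_F\le e(\lambda)$. Also,

$$e(\lambda-2)-e(\lambda)=|\{i:h_i\ge\lambda\}|-2. \tag{7}$$

Suppose $F$ is reduced and $|I|\ge3$. Then every $h_d$ is feasible, with $\delta_i(h_d)<p_i$ for $i<d$. By (7), $e(\lambda)$ is least at $h_3$, where it equals $e_F=(h_1+h_2)/2$. It increases as $\lambda$ decreases from $h_3$.

Let $4\le d\le|I|$, and let $F'$ consist of the first $d-1$ indices. If $(w,F)$ is admissible, the cost of discarding the other indices is

$$\langle w(V_{F'}-V_F)\rangle\le\eta\,J(|w|+e(h_d)). \tag{8}$$

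To see this, note that the two expectations agree on the event $\max_{i<d}(h_i-2B_i)\ge h_d$. Outside this event, the terms of $wV_F$ contribute nonnegatively by (6). The terms of $V_{F'}$ there have total multiplicity at most $2^{(d-1)\ell}$, and exponents at least $e(h_d)+d-3$ by (7). Finally, $\frac54 2^{(d-1)\ell}\varepsilon^{d-3}\le\eta$.

We next describe when an additional sequence causes a loss. At a feasible level $\lambda$, call $i$ *active* if $h_i>\lambda$, and *forced* if it is active and $\delta_i=p_i$. A sequence $Y$ *obstructs* $\lambda$ if both of the following hold.

- **(O1)** $Y\not\sqsubseteq X_i$ for every active $i$.
- **(O2)** Either $|Y|>\lambda$, or there is a *witness*: an index $i$ with $h_i\ge\lambda$ and $2\sigma(X_i,Y)>h_i+\lambda$.

Under (O1), every forced index is a witness, because it has $2|X_i|=h_i+\lambda$. An obstructing sequence is nonempty: for empty $Y$, (O1) gives $h_i\le\lambda$ for all $i$, and then (O2) fails.

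**Lemma 7.** Let $F$ be a frame of $\mathcal X$, let $(w,F)$ be admissible, and put $\kappa=\frac12-\eta|I|\ge0$.

- **(A)** $\langle w\Delta(F,\mathcal X)\rangle\ge0$.
- **(B)** Suppose $F$ is reduced and $\mathcal X$ is irregular. Let $d\ge3$ be least such that $(X_1,\dots,X_d)$ is irregular. Then
 $$\langle w\Delta(F,\mathcal X)\rangle\ge\kappa J(|w|+e(h_d)).$$
- **(C)** Suppose $Y$ obstructs a feasible level $\lambda$, and the reserve is at least $e(\lambda)+1-|Y|$. Then
 $$\langle w(V_F-P(\mathcal X,Y))\rangle\ge\kappa J(|w|+e(\lambda)).$$

*Proof.* We induct on the size of the family, counting $Y$ in (C). At each size we prove (B) before (A).

We first record a step used twice. Let $\mathcal X$ be regular, and let $\Gamma$ be the set of first symbols of $(\mathcal X,Y)$, so $r=|\Gamma|\le3$. For $s\in\Gamma$, let $F_s$ be the frame of $\mathcal X/s$ used in (5), or $F$ itself if no $X_i$ begins with $s$. Since $1/v_{r+1}=1/v_r+1$, Lemma 4 and Claim 2 give

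$$V_F-P(\mathcal X,Y)=v_r\sum_{s\in\Gamma}\big(V_{F_s}-P(\mathcal X/s,Y/s)\big). \tag{9}$$

Passing to $(wv_r,F_s)$ lowers the reserve by at most one. If the reserve was positive, every summand therefore contributes nonnegatively: discard $Y/s$ and apply (A). It then suffices to apply (C) to one summand.

**Proof of (B) for $d=3$.** Apply Lemma 5 to the first three sequences. Each term $\Delta(F_a,\cdot)$ contributes nonnegatively, by Lemma 6 if $F_a$ has $p_3=0$, and by (A) otherwise. By (6), the term containing $Q$ contributes at least $\frac34J(|w|+e(h_3))$. If $|I|\ge4$, then by (8), discarding the other sequences costs at most $\eta J(|w|+e(h_3))$. Since $\frac34-\eta\ge\kappa$, the claim follows.

**Proof of (B) for $d\ge4$.** Apply (9) to the first $d-1$ sequences, their frame $F'$, and $Y=X_d$. The pair $(w,F')$ is admissible, with reserve at least $m\ell$.

Let $a$ be as in (R1) or (R2). By irregularity, $Y$ does not begin with $a$. Take $s=a$ and the level $h_d-1$. This level is feasible because $\delta_i(h_d)<p_i$ for $i<d$, and its exponent is $e(h_d)-1$. Condition (O1) holds because $F$ is reduced and $Y/a=Y$. We check (O2).

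- In case (R1), irregularity forces $p_d=0$, so $|Y|=h_d>h_d-1$.
- In case (R2), $X_j$ and $Y$ are unchanged and $2\sigma(X_j,Y)\ge h_j+h_d$, so $j$ is a witness.

The reserve required by (C) is

$$e(h_d)-|Y|=\sum_i\delta_i(h_d)+p_d\le(m-1)(\ell-1)+\ell\le m\ell-1,$$

which is available. Since $F'$ has fewer indices than $F$, (C) gives

$$\langle w(V_{F'}-P(\mathcal X))\rangle\ge(\kappa+\eta)J(|w|+e(h_d)).$$

Now subtract (8).

**Proof of (A).** Delete a redundant index if there is one. One sequence gives $\Delta=0$. Otherwise, use (5) for a regular family and (B) for an irregular family.

**Proof of (C).** There are four cases.

*Case 1: $|Y|>e_F$.* By (6) and Claim 2,

$$\langle wV_F\rangle\ge\tfrac34J(|w|+e_F),\qquad \langle wP(\mathcal X,Y)\rangle\le\langle wu^{|Y|}\rangle\le\tfrac54\varepsilon J(|w|+e_F).$$

This suffices, since $e_F\le e(\lambda)$. From now on $|Y|\le e_F$, so the reserve is positive.

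*Case 2: some $i$ is redundant.* For some $j\ne i$, we have $h_i\le h_j-2p_j\le\lambda$, the last inequality by feasibility. Deleting $i$ preserves $V_F$, feasibility and $e(\lambda)$, and raises the reserve by at least $m\ell$. If $Y$ still obstructs $\lambda$, we are done by induction.

Otherwise $i$ is the only witness. Then no index is forced, and $h_i=\lambda=h_j-2p_j$. Hence $p_j=0$ and $|X_j|=\lambda$. Since $j$ is not a witness, $Y\sqsubseteq X_j$. Since $\sigma(X_i,Y)>\lambda$, it follows that $X_i\not\sqsubseteq X_j$.

Now $X_i$ obstructs $\lambda$ for the frame without $i$. Indeed, $j$ is a witness, and every active $k$ satisfies

$$2\sigma(X_k,X_i)\ge h_k+\lambda>2|X_k|.$$

The required reserve is $\sum_k\delta_k+p_i+1\le(m-1)(\ell-1)+\ell+1\le m\ell$. Discard $Y$ and apply (C) with $X_i$ in its place.

We may now assume that $F$ is reduced. All its sequences are nonempty; for $|I|=1$, this follows from $|X_1|=e_F\ge|Y|$.

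*Case 3: $\mathcal X$ is irregular.* Let $d$ be as in (B). If $e(h_d)\le e(\lambda)$, discard $Y$ and apply (B).

Otherwise, (7) gives $d\ge4$ and $h_d<\lambda$. Discarding the indices from $d$ onward then preserves feasibility, $e(\lambda)$ and the obstruction. Induction gives the bound with $\kappa+\eta$ in place of $\kappa$. By (8), discarding costs at most $\eta J(|w|+e(\lambda))$.

*Case 4: $\mathcal X$ is regular.* Apply (9), choosing $s$ and a new level as follows.

| Row | Situation | $s$ | New level |
|---|---|---|---|
| 1 | (R1), or (R2) with $j$ not active | $a$ | $\lambda-1$ |
| 2 | $j$ active, $Y$ does not begin with $a'$ | $a'$ | $\lambda$ |
| 3 | $j$ active but not forced, $Y$ begins with $a'$ | $a$ | $\lambda-1$ |
| 4 | $j$ forced, $Y$ begins with $a'$, no other index active | $a'$ | $\lambda$ |
| 5 | $j$ forced, $Y$ begins with $a'$, another index active | $a$ | $\lambda+1$ |

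In rows 1 and 3, all $\delta_i$ are unchanged, and $\delta_j<p_j$ under (R2). In rows 2 and 4, both $\delta_j$ and $p_j$ decrease by one. In row 5, $p_j$ and every positive $\delta_i$ decrease by one, and at least two $\delta_i$ are positive. Thus the new level is always feasible, with exponent at most $e(\lambda)-1$.

No new index becomes active, and the exception in Claim 1(3) never occurs for an active index. Hence (O1) persists. So does (O2), by Claim 1(2):

- In rows 1 and 3, $|Y|$ and each $\sigma(X_i,Y)$ decrease by at most one, while $\lambda$ and each $h_i$ decrease by one.
- In row 2, only the conditions involving $j$ change. If $j$ was a witness, it remains one, because $h_j$ decreases by two and stays at least $\lambda$.
- In row 4, the forced index $j$ is a witness, and it remains one for the same reason.
- In row 5, $j$ is a witness. The sequences $X_j,Y$ and the sum $h_j+\lambda$ are unchanged, and $h_j-1\ge\lambda+1$.

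The required reserve never increases. The actual reserve decreases only under (R1) when $Y$ does not begin with $a$. Then $Y/a=Y$, so the required reserve decreases as well. Thus (C) applies to the chosen summand. Since $|wv_r|=|w|+1$, it gives the required bound. ∎

#### The extremal sequences

**Lemma 8.** For $n\ge(m-1)\ell$, there are $m$ sequences in $\{0,1\}^n$ at pairwise distance $2\ell$ whose family satisfies

$$P(\mathcal X)=\mathbb E\,u^{\,n+\ell-2\min_i B_i}, \tag{10}$$

where $B_1,\dots,B_m$ have $\ell$ trials each.

*Proof.* Fix a reference bit $c$, regarded as preceding each sequence. Encode each bit by $\mathsf R$ if it repeats its predecessor, and by $\mathsf A$ otherwise. To a sequence with encoding $\mathsf A^\xi\mathsf R^p\mathsf A^\zeta$, assign the pair $(h,p)=(\xi+2p+\zeta,p)$ and the *window* $\{\xi,\xi+2,\dots,\xi+2p-2\}$.

We claim that $P=V_F$ for any family of such sequences with disjoint windows and all $h_i$ of the same parity. We induct on size. One sequence is covered by Lemma 4. An empty member is redundant and does not affect $P$. So assume there are at least two members, all nonempty. At most one, say $X_j$, begins with $c$, because such a member has $0$ in its window.

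- Pass to $\mathcal X/\bar c$, with new reference bit $\bar c$. Every leading $\mathsf A$ disappears, and a leading $\mathsf R$ becomes $\mathsf A$. The windows lose the point $0$ and shift down by one. The frame becomes $F^*$ if there is no $X_j$, and $F_j^0$ otherwise.
- If $X_j$ exists, pass to $\mathcal X/c$. Its leading $\mathsf R$ disappears and its window shrinks. The frame becomes $F_j^1$.

The windows stay disjoint, so Claim 2 and Lemma 4 prove the claim.

Let $m'$ be the even number in $\{m-1,m\}$, and take $c=0$. Consider the $m'$ sequences with $p=\ell$, $h=m'\ell+1$ and

$$\xi\in\{2k\ell,\ 2k\ell+1:\ 0\le k<m'/2\}.$$

Their windows are disjoint. Each encoding has an odd number of letters $\mathsf A$, so each sequence ends in $1$. Delete this last bit to obtain a family $\mathcal Y$ of sequences of length $(m'-1)\ell$.

The sequence $(10)^r1$ has encoding $\mathsf A^{2r+1}$ and an empty window. Hence every subfamily $\mathcal Y'$ satisfies

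$$P(\mathcal Y')=\mathbb E\,u^{m'\ell-2\min B_i},\qquad P(\mathcal Y',(10)^r)=\mathbb E\,u^{\max(2r,\;m'\ell-2\min B_i)},$$

where the minimum is over the members of $\mathcal Y'$.

For even $m$, use $\mathcal Y$. For odd $m$, prepend $0^\ell$ to each member of $\mathcal Y$ and add the sequence $(10)^{m'\ell/2}$. To evaluate this family, put $f(r,j)=P(0^j\mathcal Y',(10)^r)$. For $r\ge j\ge1$, Claim 2 gives

$$f(r,j)=v\big(f(r,j-1)+u f(r-1,j-1)\big).$$

Thus $f(r,\ell)=u^\ell\,\mathbb E f(r-B,0)$ for $r\ge\ell$, where $B$ has $\ell$ trials. Take $r=m'\ell/2$.

In both cases, we obtain $m$ sequences of length $(m-1)\ell$, and every subfamily has $P=\mathbb E\,u^{m\ell-2\min B_i}$. For a pair, this series has order $m\ell$, so the distance is $2\ell$. Append $n-(m-1)\ell$ zeros to every sequence. ∎

*Proof of Theorem 3.* The frame with all $h_i=n+\ell$ and $p_i=\ell$ is a frame of every family in the definition of $N_q^{(m)}$. Its value is the right side of (10).

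Put $g(b)=\sum b_i-2\min b_i$. The term of $V_F$ indexed by $b$ is

$$\prod_i\binom{\ell}{b_i}\,v^{m\ell}\,u^{\,n-(m-1)\ell+g(b)}. \tag{11}$$

Expand $v^{m\ell}=\sum_j\binom{m\ell+j-1}{j}(q-2)^jz^{m\ell+j}$ and use (2). This shows that the coefficient of $z^{n+t}$ in $V_F/(1-qz)$ is (1).

Lemma 8 gives the lower bound. If $m\le3$, Lemma 6 with $k=0$ gives the upper bound, since $e_F=n+\ell\ge m\ell=\pi_F$. If (3) holds, the pair $(1,F)$ is admissible, and Lemma 7(A) gives the upper bound. ∎

### B. Corollaries

One additional trace separates linear list size from bounded list size. The analogous statement for substitutions was proved in [8], [9].

**Corollary 9.** Let $s=t-\ell\ge1$, and suppose that $n\ge(s+2)\ell$ and that (3) holds with $m=s+3$. Put $M=I_q(n+\ell,s)$. For codes of length $n$ and distance at least $2\ell$:

1. $M$ traces can leave $\lfloor n/\ell\rfloor+1$ candidates.
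2. With any number of traces from $M+1$ to $M+\ell^{s+2}$, the worst-case list size is exactly $s+2$.
3. With $M+\ell^{s+2}+1$ traces, the list size is at most $s+1$.

*Proof.* For $m\ge3$, the right side of (10) equals

$$u^{n+\ell}\Big(1+\sum_{r=1}^{\ell}(1-u^2)u^{-2r}\Pr(B_1\ge r)^m\Big)=u^{n+\ell}\big(1+\ell^mu^{m-2}+O(u^{m-1})\big).$$

So (1) equals $M$ for $m\ge s+3$, and $M+\ell^{s+2}$ for $m=s+2$. Apply Theorem 3. ∎

**Example.** Take binary single-insertion-correcting codes and three insertions, so $q=\ell=2$ and $t=3$. Exact reconstruction requires $6n+9$ traces in the worst case [3]. A list of two requires exactly $n+13$, for every $n\ge4$. A list of three requires exactly $n+5$, for $n\ge1408$. With $n+4$ traces, $\lfloor n/2\rfloor+1$ candidates can remain.

## IV. Arbitrarily Many Insertions

Without (3), we still obtain an upper bound by replacing the minimum in (10) with the mean. This determines the exponential rate, including for codes whose distance is linear in their length.

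**Theorem 10.** Fix $q,m\ge2$, $t>\ell\ge1$ and $n\ge(m-1)\ell$. Let

$$\Theta=\min_{0<z\le1/q}z^{-(n+t)}\,u^{n+\ell}\left(\frac{1+u^{1-2/m}}{1+u}\right)^{m\ell}.$$

As $k\to\infty$,

$$\Omega(k^{-m/2-1})\,\Theta^k\le\mathcal N_q^{(m)}(kn,kt,k\ell)\le N_q^{(m)}(kn,kt,k\ell)\le\Theta^k.$$

*Proof.* The middle inequality is part of Theorem 3.

*Upper bound.* Fix $0<z<1/q$, so that $0<u<1$. Put

$$x=u^{-1/m}=\exp(2\alpha),\qquad \gamma^{m-1}=\frac{x+x^{m-1}}{1+x^m}\le1.$$

We claim that any $m$ sequences with mean length $\bar n$ and sum of pairwise distances $D$ satisfy $P\le u^{\bar n}\gamma^D$.

The function

$$\varphi(y)=\log\cosh\big(\alpha\sqrt{m^2-4y}\big)-\log\cosh(m\alpha)$$

is concave on $[0,m^2/4]$, because $(\tanh y)/y$ decreases. Moreover, $\varphi(0)=0$ and $\varphi(m-1)=(m-1)\log\gamma$. Hence $\varphi(j(m-j))\le j(m-j)\log\gamma$ for integers $0\le j\le m$. Equivalently,

$$x^j\gamma^{-j(m-j)}\le G(j):=\frac{1+x^m}{1+x^{m-2j}}.$$

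The derivative $G'$ is positive, symmetric about $m/2$, and increasing up to $m/2$. Since $G(0)=1$, the function $G-1$ is increasing and superadditive on $[0,m]$.

We prove the claim by induction on size. It holds when all sequences are empty. Otherwise, let $m_a$ sequences begin with $a$, and let there be $r$ distinct first symbols. Passing to $\mathcal X/a$ lowers $\bar n$ by $m_a/m$ and $D$ by at most $m_a(m-m_a)$. Claim 2 gives

$$\frac{P}{u^{\bar n}\gamma^D}\le v_r\sum_{a\in\Gamma} G(m_a)\le v_r\big(r-1+G(m)\big)=1.$$

This proves the claim. For our codewords, $\bar n=kn$ and $D\ge k\ell m(m-1)$. Also, $S_{L+1}\ge qS_L$ implies $S_Lz^L\le P$. Take $L=k(n+t)$ and minimize over $z$, including $z=1/q$ by continuity.

*Lower bound.* The function defining $\Theta$ tends to infinity as $z\to0$. Let $z_0$ be a minimizer, with corresponding values $u_0,v_0$. Put

$$n'=n-(m-1)\ell,\qquad \beta=\frac{u_0^{1-2/m}}{1+u_0^{1-2/m}}.$$

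Logarithmic differentiation gives

$$\frac{m\ell}{1-(q-2)z_0}+\frac{n'+(m-2)\ell\beta}{1-(q-1)z_0}\le n+t,$$

with equality unless $z_0=1/q$.

For the scaled parameters, keep only the term (11) with all $b_i=b:=\lfloor k\ell\beta\rfloor$. It is $\binom{k\ell}{b}^mv^{km\ell}u^A$, where $A=kn'+(m-2)b$. Within it, keep the coefficient of $z^i$ in $v^{km\ell}$ and that of $z^j$ in $u^A$, where

$$i=\left\lfloor\frac{km\ell}{1-(q-2)z_0}\right\rfloor,\qquad j=\left\lfloor\frac{A}{1-(q-1)z_0}\right\rfloor .$$

The factor $1/(1-qz)$ supplies $q^\rho$, with $\rho=k(n+t)-i-j\ge0$. Either $qz_0=1$ or $\rho=O(1)$, so $(qz_0)^\rho=\Omega(1)$.

Weighted at $z_0$ and normalized, the coefficient sequences are binomial or negative binomial distributions, possibly degenerate. The integers $b,i,j$ are their means, rounded down. By Stirling's formula, each of the $m+2$ selected probabilities is $\Omega(k^{-1/2})$. Therefore

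$$\mathcal N_q^{(m)}(kn,kt,k\ell)\,z_0^{k(n+t)}\ge\Omega(k^{-m/2-1})\,(1+u_0^{1-2/m})^{km\ell}\,v_0^{km\ell}\,u_0^{kn'},$$

which is the required bound. ∎

## V. Conclusion

We determined the worst-case number of insertion traces needed for list reconstruction in codes of a given edit distance. For $n\ge(m-1)\ell$, the result is exact for lists of two at every $t$, and for longer lists in the range (3).

We conjecture that (1) is exact for all $m$ and $t$ whenever $n\ge(m-1)\ell$. We have not proved this for $m\ge4$, although Theorem 10 confirms the exponential rate. The restriction (3) arises because our proof compares a single lost term with all the terms discarded in (8). Removing it appears to require exact bounds for families whose distances are not described by a frame.

## VI. Appendix

### Proof of Lemma 5

Put

$$D=(1+(|\Gamma|-1)u)V_F-u\sum_aV_{F_a}.$$

We must show that $D=(1-u)(1+u)^{1-\pi_F}Q(u)$. Let $\delta_i=(h_i-h_3)/2$. Since $F$ is reduced, $\delta_i<p_i$ for $i=1,2$. The term $b=\delta$ of (4) has exponent $(h_1+h_2)/2$, so this is $e_F$.

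**Case $p_3\ge1$.** Irregularity means that the three first symbols are distinct. Use the frames $F_1^1,F_2^1,F_3^1$, which are valid by Claim 1. By Lemma 4,

$$D=\sum_{j=1}^3V_{(h,\,p-\mathbf 1_j)}-(2+u)V_F.$$

Condition on the numbers $B_i'$ of successes in the first $p_i-1$ trials. Let $H=\max_i(h_i-2B_i')$, attained by $\mu$ indices. The last trials lower the maximum by two exactly when all $\mu$ of them succeed. The conditional value of $D$ is therefore

$$u^H\Big(3+(3-\mu)(u^{-2}-1)v^\mu-(2+u)\big(1+(u^{-2}-1)v^\mu\big)\Big).$$

This is zero for $\mu=1,2$, and $u^H(1-u)/(1+u)^2$ for $\mu=3$. So $D$ has the required form. Every exponent of $Q$ occurs in (4), and $B'=\delta$ contributes $u^{e_F}$.

**Case $p_3=0$.** Irregularity means that $X_3$ begins with a symbol $c$ with which neither $X_1$ nor $X_2$ begins.

Consider $\mathcal X/c$, and also $\mathcal X/a$ if $X_1$ and $X_2$ both begin with $a$. In either family, the first two sequences are at distance at least $p_1+p_2$. For $i=1,2$, the distance between the $i$th and third sequences is at least $p_i-1$ and has the parity of $p_i-1$. By the triangle inequality, one of these distances is at least $p_i+1$. Hence each family has a frame whose vector $p$ is

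$$(p_1+1,p_2-1,0)\qquad\text{or}\qquad(p_1-1,p_2+1,0).$$

We compute with the first choice. The second choice exchanges the roles of indices $1$ and $2$.

Condition on $B_1',B_2'$ as before, and put

$$f_{i,j,k}=u^{\max(h_1-2B_1'-2i,\;h_2-2B_2'-2j,\;h_3-2k)}.$$

Let $\chi_{i,j}$ be the indicator that the first two arguments of this maximum are at most $h_3$. It is nondecreasing in $i$ and $j$, and

$$u^2f_{i+1,j+1,k+1}=f_{i,j,k},\qquad f_{i,j,0}-f_{i,j,-1}=(1-u^2)u^{h_3}\chi_{i,j}. \tag{12}$$

Write $\widetilde V$ for $(1+u)^2$ times the conditional value of $V$, and define $\widetilde D$ likewise. Then

$$\widetilde V_F=f_{0,0,0}+uf_{1,0,0}+uf_{0,1,0}+u^2f_{1,1,0},$$

$$\widetilde V_{F_c}=u\,(f_{0,1,1}+2uf_{1,1,1}+u^2f_{2,1,1}).$$

By (12),

$$u(\widetilde V_{F_c}-\widetilde V_F)=(1-u^2)u^{h_3}(\chi_{-1,0}+u\chi_{0,0}). \tag{13}$$

If $X_1$ and $X_2$ both begin with $a$, then $\widetilde V_{F_a}=f_{0,1,0}+2uf_{1,1,0}+u^2f_{2,1,0}$, so

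$$\widetilde V_F-u\widetilde V_{F_a}=(1-u^2)u^{h_3}(\chi_{0,0}+u\chi_{1,0}). \tag{14}$$

If they begin with different symbols, use $F_1^1$ and $F_2^1$ for those symbols. Then

$$(1+u)\widetilde V_F-u(\widetilde V_{F_1^1}+\widetilde V_{F_2^1})=(1+u)(f_{0,0,0}-u^2f_{1,1,0})=(1-u^2)u^{h_3}(\chi_{0,0}+u\chi_{0,0}). \tag{15}$$

Subtract (13) from (14) or (15). Allowing either choice of frame in each family, we obtain

$$\widetilde D=(1-u^2)u^{h_3}\big((\chi_{0,0}-\chi^-)+u(\chi^+-\chi_{0,0})\big),$$

where $\chi^-\in\{\chi_{-1,0},\chi_{0,-1}\}$ and $\chi^+\in\{\chi_{0,0},\chi_{1,0},\chi_{0,1}\}$.

Both differences are $0$ or $1$, so averaging gives the required form of $D$. Every exponent of $Q$ is the exponent in (4) of $B'$, $B'+\mathbf 1_1$ or $B'+\mathbf 1_2$. Finally, $B'=\delta$ gives $\chi_{0,0}=1$ and $\chi^-=0$, and so contributes $u^{e_F}$. ∎
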